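# Near-Optimal Design of Process Flexibility with Arbitrary Link Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse flexibility designs are well understood when every plant can be linked to every product at the same price. Chen, Ma, Zhang and Zhou (2019) asked what can be done when links have different costs. We study this problem with arbitrary costs and forbidden links. The aim is a cheap design whose expected sales come within an $\epsilon$ fraction of total volume of a given target.

Under bounded variation alone, we show that the best polynomial-time cost ratio is $\epsilon^{-\Theta(1)}$. Demand uncertainty improves this exponentially. When demands fluctuate on the scale of the volume that a link can carry, a greedy construction has a ratio polylogarithmic in $1/\epsilon$, independent of the costs and of the size of the system. With bounded integer capacities and Poisson or similar integer demands, the ratio is $O(\ln(1/\epsilon))$. This order is best possible for the class of systems we consider. The reason is a structural theorem: although links can be perfect complements in each scenario, the expected gain from a set of links is at most a constant times the sum of their separate expected gains.

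## 1. Introduction

Following Jordan and Graves (1995), a production system consists of $m$ plants $U$ with supplies $s(u)$ and $n$ products $V$ with demands $d(v)$. A design is a set of links $G\subseteq U\times V$, chosen before supplies and demands are known. Its sales $Z_G(s,d)$ are the value of a maximum flow from plants to products along these links.

When all links cost the same, a few of them go a long way. Chou et al. (2010, 2011) obtained a $1-\epsilon$ fraction of the sales of full flexibility with bounded average degree. Chen et al. (2015) found the optimal order of that degree, $\ln(1/\epsilon)$, for balanced and symmetrical systems. Chen et al. (2019) extended it to heterogeneous systems. Li et al. (2026) determined the leading constant for two-point demands.

These random constructions need every link to be available, and they ignore its price. Models with investment costs have mainly been treated by stochastic programming (Mak and Shen 2009, Feng et al. 2017, Fatemi-Anaraki et al. 2026). Chen et al. (2019, Section 6) posed the minimum-cost problem as an open direction.

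The closest approximation result is that of DeValve et al. (2023). They identified an approximate form of submodularity, called cover modularity, and used it to show that greedy heuristics obtain a constant fraction of the optimal value. Their model is more general than ours, but a constant fraction does not meet a sales target. Without uncertainty, our problem is a form of fixed-charge transportation, for which Chen, Li and Liang (2025) gave an $O(1/\epsilon)$ bicriteria approximation.

### 1.1. Research Goal

Each link $e$ has a cost $c(e)\in[0,\infty]$, where $\infty$ means that it is forbidden. Put
$$F(G)=\mathbb E Z_G(s,d),\qquad N=\max\{\mathbb E s(U),\mathbb E d(V)\}.$$
For a target $T$, let $\mathrm{OPT}(T)=\min\{c(H):F(H)\ge T\}$, which we assume is finite. For $0<\epsilon\le1/2$, call $G$ a **$(\rho,\epsilon)$-solution** if
$$c(G)\le\rho\,\mathrm{OPT}(T)\qquad\text{and}\qquad F(G)\ge T-\epsilon N .$$
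When $T=(1-\epsilon)N$, this asks for a $(1-2\epsilon)$-optimal design costing at most $\rho$ times the cheapest $(1-\epsilon)$-optimal one. We seek the smallest $\rho$ attainable in polynomial time, independently of $m$, $n$ and the costs.

### 1.2. Main Results – Greedy Construction and Technical Contributions

The construction repeatedly adds the link with the largest gain per unit cost. The table gives its guarantees, with the parameters of Section 2 held fixed. The lower bounds use standard complexity assumptions.

| Uncertainty | Ratio attained | Lower bound |
|---|---|---|
| Bounded variation only | $O(\epsilon^{-1}\ln\frac1\epsilon)$ | $\epsilon^{-\Omega(1)}$ |
| Integer demands with unit fluctuations, e.g. Poisson | $O(\ln\frac1\epsilon)$ | $\Omega(\ln\frac1\epsilon)$ |
| Integer demands with an atom at zero, e.g. two-point | $O(\ln^2\frac1\epsilon)$ | $(\ln\frac1\epsilon)^{1-o(1)}$ |
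| Shifted exponential demands | $O(\ln\frac1\epsilon)$ | |
| Normal demands | $O(\ln^{3/2}\frac1\epsilon)$ | |
| Arbitrary sizes, proportional exponential noise on both sides | $O(\ln^2\frac1\epsilon)$ | |

The obstacle to such guarantees is complementarity. An augmenting path may need many new links, none of which helps alone. On the long chain, the flexible links are in fact supermodular (Simchi-Levi and Wei 2012).

Our main contribution is that uncertainty limits this effect. For integer demands with unit fluctuations, we prove that
$$F(G\cup H)-F(G)\le\alpha\sum_{e\in H}\big[F(G+e)-F(G)\big]$$
for all designs $G$ and $H$, with a constant $\alpha$. In the terminology of Das and Kempe (2011), expected sales have a constant submodularity ratio. The step from such an inequality to a covering guarantee is the classical argument of Wolsey (1982).

The proof selects one minimum cut in each scenario by a lexicographic rule. If a link crosses the selected cut, we change at most two demands so that it crosses *every* minimum cut. The difficulty is to show that these changes can be decoded.

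The use of an ordering recalls the activities of Tutte (1954). The use of an injection recalls the proof by Ta-Shma (2015) of the isolation lemma of Mulmuley et al. (1987). That noise can make a hard problem easier is the theme of smoothed analysis (Spielman and Teng 2004, Beier and Vöcking 2006).

### 1.3. Organization and notations

Section 2 states the assumptions. Section 3 shows why assumptions are needed and describes the construction. Section 4 states the main theorem and reduces it to the structural inequality, which is proved in Section 5. The logarithmic lower bounds are proved in the Appendix.

We write $x(S)=\sum_{z\in S}x(z)$, and $\mathbf 1_z$ for a unit vector. The neighborhood of $u$ in $G$ is $\Gamma(u)$. The symbols $c_0,c_1,c_2$ denote positive absolute constants.

## 2. Assumptions and Background

We treat four alternative models. In the first three there is an arbitrary random *environment* that determines the supplies. Given the environment, the demands are independent, and the stated conditions concern their conditional laws. Thus supplies may be deterministic, and demands may have different laws and share common shocks. The parameter $L$ bounds the flow on one link.

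**Assumption 1 (unit fluctuations).** Supplies and demands are integers, and $\min\{s(u),d(v)\}\le L$ for all $u,v$. For some $p\in(0,1]$, all $v$ and all $j\ge1$,
$$\max\{\Pr[d(v)=j-1],\ \Pr[d(v)=j+1]\}\ge p\Pr[d(v)=j].$$

The last condition holds with $p=1/2$ for every Poisson law, every uniform law on $\{0,\dots,K\}$, and every binomial law with success probability at most $1/2$.

**Assumption 2 (atom at zero).** Supplies and demands are integers, $s(u)\le L$, and $\Pr[d(v)=0]\ge p$ for some $p\in(0,1)$.

**Assumption 3 (continuous demands).** We have $s(u)\le L$. Either (a) every demand is a nonnegative constant plus an exponential variable of mean at least $\sigma$, or (b) every demand is the positive part of a normal variable with nonnegative mean and standard deviation at least $\sigma$.

A system has *$\kappa$-bounded variation* if each supply or demand lies in $[0,\kappa b(z)]$, where $b(z)$ is its mean.

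**Assumption 4 (noise on both sides).** Start from any system of $\kappa$-bounded variation, with arbitrary sizes and correlations. Add $\sigma b(z)X_z$ to the supply or demand of each node $z$. The $X_z$ are independent exponential variables of mean one, independent of the original system.

For running times, we assume that $N$ and the parameters are known, that scenarios can be sampled, and that $\mathbb E Z_{U\times V}^2/N^2$ is polynomially bounded.

We describe a scenario by the vector $x$ with $x(u)=s(u)$ and $x(v)=-d(v)$. Fix a design $G$. A set $S\subseteq U\cup V$ is *closed* if $u\in S$ implies $\Gamma(u)\subseteq S$ for each plant $u$. Unions and intersections of closed sets are closed. Put
$$\Psi(x)=\max_{S\text{ closed}}x(S),\qquad \delta_x(S)=\Psi(x)-x(S).$$
The max-flow min-cut theorem gives $Z_G(x)=s(U)-\Psi(x)$. Also,
$$\delta_x(S\cap S')+\delta_x(S\cup S')=\delta_x(S)+\delta_x(S').\tag{1}$$
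Hence the family $\mathcal M(x)$ of maximizers is stable under unions and intersections. Let $A(x)$ be the set of nodes in every maximizer, and $B(x)$ the set of nodes in none.

A link $e=(u,v)$ *crosses* $S$ if $u\in S$ and $v\notin S$. Its marginal value in a scenario is $\partial_e(x)=Z_{G+e}(x)-Z_G(x)$. Let $\Delta_G(e)=\mathbb E\,\partial_e(x)$.

**Lemma 1.** (i) For every closed set $S$ and every design $H$,
$$Z_H(x)-Z_G(x)\le\delta_x(S)+\sum_{(u,v)\in H\text{ crossing }S}\min\{s(u),d(v)\}.$$
(ii) If $x$ is integral, $u\in A(x)$ and $v\in B(x)$, then $\partial_{(u,v)}(x)\ge1$.

*Proof.* Flow that does not cross $S$ starts in $U\setminus S$ or ends in $V\cap S$. Its total is at most $s(U\setminus S)+d(V\cap S)=Z_G(x)+\delta_x(S)$. This gives (i). In (ii), no maximizer remains closed after the link is added, so $\Psi$ falls by at least one. ∎

## 3. Construction

### 3.1. Bounded variation alone is not enough

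The model of Chen et al. (2019) limits fluctuations from above only. With link costs, no logarithmic guarantee is possible in that generality.

**Theorem 1.**

1. For systems of $\kappa$-bounded variation, an $(O(\kappa\epsilon^{-1}\ln(1/\epsilon)),\epsilon)$-solution can be found in randomized polynomial time.
2. For every sufficiently small fixed $\epsilon$, finding an $(\epsilon^{-c_0},\epsilon)$-solution is NP-hard. This holds for deterministic systems with $s(U)=d(V)$ and $T=(1-\epsilon)N$.

Part 1 is proved in Section 5.1. Part 2 adapts the label cover reduction for fixed-cost flows (Even et al. 2005), keeping track of lost volume.

*Proof of part 2.* A label cover instance is a bipartite graph with $M$ edges $ij$, each carrying a map $\pi_{ij}:[q]\to[q]$. Labels $a$ at the left vertex $i$ and $b$ at the right vertex $j$ satisfy the edge if $\pi_{ij}(a)=b$. For every fixed $\zeta\le1/2$ there is $q=\zeta^{-O(1)}$ for which it is NP-hard to distinguish satisfiable instances from those where no labeling satisfies more than $\zeta M$ edges (Arora et al. 1998, Raz 1998).

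Given $\rho\ge1$, set $\ell=8\rho$ and $\zeta=1/(4\ell^2)$. Build the following system, in which all unlisted links are forbidden.

- Each left vertex $i$ gives a plant $i$ and products $(i,a)$, $a\in[q]$, all of size $\deg i$. The link from $i$ to $(i,a)$ costs $\deg i$.
- Each right vertex $j$ gives a product $j$, products $(j,b)$ and plants $[j,b]$, $b\in[q]$, all of size $\deg j$. Plant $[j,b]$ has a free link to $(j,b)$ and a link of cost $\deg j$ to $j$.
- Each edge $ij$ and label $a$ give a unit plant $[i,a,j]$, with free links to $(i,a)$ and $(j,\pi_{ij}(a))$.

Total supply and total demand both equal $N=(2q+1)M$.

Given a satisfying labeling, buy the link of each vertex's label, at total cost $2M$. Plant $i$ serves its chosen product. The unit plants so released serve the chosen products $(j,b)$, which frees $[j,b]$ to serve $j$. All demand is met.

Now suppose that no labeling satisfies more than $\zeta M$ edges, and take a design of cost at most $2\rho M$. Call a vertex *crowded* if more than $\ell$ of its labels are bought. Crowded vertices have total degree at most $M/4$. Consider the following products:

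- each uncrowded $j$, together with its bought $(j,b)$;
- each $(i,a)$ for which $i$ is crowded or $a$ is not bought.

Compare their demand with the supply of their neighbors. The plants $[j,b]$ offset the listed products $(j,b)$. The unit plants of a listed $(i,a)$ offset that product. The remaining neighbors are crowded plants $i$, and unit plants $[i,a,j]$ for which $i,j$ are uncrowded and both $a$ and $\pi_{ij}(a)$ are bought.

Give each uncrowded vertex a uniformly random bought label, if it has one. Each remaining unit plant contributes at least $\ell^{-2}$ to the expected number of satisfied edges. So there are at most $\ell^2\zeta M=M/4$ of them. Lost demand is therefore at least
$$M-M/4-M/4\ge N/(6q).$$
This exceeds $2\epsilon N$ when $\epsilon<1/(12q)$. Since $q=(2\rho)^{O(1)}$, the claim follows. ∎

By taking disjoint copies, we can also make every node as small relative to $N$ as Chen et al. (2019) require.

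### 3.2. Greedy construction

Let $\alpha\ge1$ be a parameter. Whenever the construction needs $F(G)$ for a new design, it stores a nonnegative estimate $\hat F(G)$ with error at most $\epsilon N/(24\alpha mn)$. At most $(mn+1)^2$ designs are evaluated. Medians of means of fresh samples therefore make all estimates accurate, with high probability, in polynomial time.

> **Greedy construction.** Start with all free links. While $g=T-\hat F(G)>\frac34\epsilon N$, add a link $e\notin G$ of finite cost that maximizes
> $$\frac{\min\{\hat F(G+e)-\hat F(G),\ g\}}{c(e)}.$$

**Proposition 1.** Suppose that $T\le N$, and that a design $H$ of finite cost satisfies
$$T-F(G)\le\alpha\sum_{e\in H}\Delta_G(e)+\epsilon N/2\qquad\text{for all }G.\tag{2}$$
If the estimates are accurate, the output satisfies $F(G)\ge T-\epsilon N$ and $c(G)\le6\alpha\ln(4/\epsilon)\,c(H)$.

*Proof.* Let $\hat\Delta(e)$ be the positive part of $\hat F(G+e)-\hat F(G)$. By (2),
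$$g\le\alpha\sum_{e\in H\setminus G}\hat\Delta(e)+\tfrac58\epsilon N.$$
While the construction runs, $\frac58\epsilon N<\frac56g$. Hence $\sum_{e\in H\setminus G}\min\{\hat\Delta(e),g\}\ge g/(6\alpha)$. The selected link thus satisfies
$$c(e)\le6\alpha\,c(H)\min\{\hat\Delta(e)/g,\ 1\}.$$

The last link costs at most $6\alpha c(H)$. For an earlier link that reduces the gap from $g$ to $g'$, we have $\hat\Delta(e)/g\le\ln(g/g')$. These logarithms sum to at most $\ln(4/(3\epsilon))$, and $1+\ln(4/(3\epsilon))\le\ln(4/\epsilon)$. The stopping rule gives the bound on sales. ∎

## 4. Main Theoretical Result – Optimality of the Greedy Construction

**Theorem 2 (Main).** For all link costs and all attainable targets, the greedy construction finds a $(\rho,\epsilon)$-solution with high probability, where $\rho=6\alpha\ln(4/\epsilon)$ and $\alpha$ is as follows.

| Model | $\alpha$ |
|---|---|
| Assumption 1 | $25L/p^2$ |
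| Assumption 2 | $L\big(1+\frac4p\ln\frac{2^{L+2}}{p\epsilon}\big)$ |
| Assumption 3(a) | $3(1+L/\sigma)$ |
| Assumption 3(b) | $5\big(1+\frac L\sigma\sqrt{2\ln(2/\epsilon)}\big)$ |
| Assumption 4 | $8\big(\kappa/\sigma+\ln(4/\epsilon)\big)$ |

The logarithm cannot be removed. Nearly all of it is needed even when plants are identical and demands are i.i.d.

**Theorem 3.** Let $\epsilon$ be part of the input, and allow time polynomial in $1/\epsilon$.

1. Under Assumption 1 with $L=p=1$, finding a $(c_1\ln(1/\epsilon),\epsilon)$-solution is NP-hard.
2. Suppose that NP has no quasi-polynomial-time algorithms. Then no polynomial-time algorithm attains $\rho=c_2\ln(1/\epsilon)/(\ln\ln(1/\epsilon))^2$ for all small $\epsilon$. This holds with unit supplies, $\mathbb Ed(V)=s(U)$, $T=(1-\epsilon)N$, and i.i.d. demands uniform on $\{0,1\}$. It also holds with demands uniform on $\{0,2\}$.

**Remark 1.** The results transfer to the high-probability criterion of Chen et al. (2019). Suppose that supplies and demands are independent, have $\kappa$-bounded variation, and have means at most $\epsilon^2N/(\kappa^2\ln\bar n)$, where $\bar n=\max\{m,n\}$. Sales are 1-Lipschitz in each coordinate. McDiarmid's inequality therefore gives $Z_G\ge F(G)-\epsilon N$ with probability at least $1-1/\bar n$. Conversely, a design that sells $(1-\epsilon)N$ with probability $1-\epsilon$ has $F\ge(1-2\epsilon)N$.

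### 4.1. From cost guarantees to diminishing returns

**Theorem 4.** With $\alpha$ as in Theorem 2, all designs $G$ and $H$ satisfy
$$F(H)-F(G)\le\alpha\sum_{e\in H}\Delta_G(e)+\epsilon N/2.\tag{3}$$
Under Assumption 1 or 3(a), the term $\epsilon N/2$ can be omitted.

Taking $H$ to be an optimal design gives (2). Theorem 2 thus follows from Theorem 4 and Proposition 1.

## 5. Proof of the Diminishing Returns Property (Theorem 4)

The design $G$ is fixed throughout this section.

### 5.1. Warmup analysis: noise on both sides

Suppose Assumption 4 holds, and let $S=A(x)$. For $e=(u,v)$, put $h_e=\sigma\min\{b(u),b(v)\}$ and $x'=x+h_e(\mathbf 1_u-\mathbf 1_v)$. Thus $x'$ has more supply at $u$ and more demand at $v$.

If $e$ crosses $S$, then $x'(S)=\Psi(x)+h_e$. Every set $R$ that is closed in $G+e$ has $x'(R)\le x(R)\le\Psi(x)$. Hence $\partial_e(x')\ge h_e$. Passing to $x'$ increases two exponential variables by at most one each, and $\exp(2)<8$. Therefore
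$$h_e\Pr[e\text{ crosses }S]\le8\Delta_G(e).$$

Let $x_t$ be the scenario in which each $X_z$ is replaced by $\min\{X_z,t\}$. In that scenario, link $e$ carries at most $(\kappa/\sigma+t)h_e$, and the flow that does not cross $S$ is at most $Z_G(x)$. So
$$\mathbb EZ_H(x_t)-F(G)\le8(\kappa/\sigma+t)\sum_{e\in H}\Delta_G(e).\tag{4}$$
The truncation removes at most $2N\exp(-t)$ of expected supply and demand. Taking $t=\ln(4/\epsilon)$ proves (3).

*Proof of Theorem 1, part 1.* Add artificial noise with $\sigma=\epsilon/4$, and run the construction on the noisy system with tolerance $\epsilon/4$. Let $H$ be optimal for the original system. Then (4) with $t=0$ gives (2) with $\alpha=32\kappa/\epsilon$. The noisy system has volume at most $2N$, so the output is within $\epsilon N/2$ of the target there. Removing the noise loses at most another $\epsilon N/2$. ∎

### 5.2. Integer demands: analysis overview

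The warmup fails under Assumption 1. A supply may be deterministic, and a demand may already be at its maximum.

If the maximizer were always unique, Lemma 1 would finish the proof. The problem is ties. A plant that belongs to some maximizers but not others has exactly enough work, and lowering one demand may give it a surplus. But many scenarios can lead to the same outcome. For example, a unit plant serving $k$ fair Bernoulli demands has exactly enough work with probability $k2^{-k}$, and a surplus with probability $2^{-k}$.

We must therefore break ties so that, in this example, the plant is included in only about one of the $k$ tied scenarios. A lexicographic rule achieves this in every network.

### 5.3. The formal proof under Assumption 1

**Lemma 2.** Each demand law in Assumption 1 is a mixture of the point mass at zero and of laws on two consecutive integers whose probabilities differ by a factor of at most $r=3/p$.

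*Proof.* Let $P$ be the law. Each $j\ge1$ in its support borrows mass $pP(j)/3$ from a neighbor $j'$ with $P(j')\ge pP(j)$. A value lends at most a third of its mass to each neighbor, so it retains at least a third. Pair the mass retained at $j$ with the mass that $j$ borrowed. Their ratio lies in $[1/p,3/p]$. Only mass at zero remains. ∎

Condition on the environment and on the mixture components. Delete plants with no supply and products whose demand is identically zero. Number the remaining products $1,\dots,n$.

Each product is now *heavy* or *light*, according to whether its demand takes the larger or the smaller of its two values. Let $x^i$ be $x$ with the state of product $i$ switched. Then $\Pr[x]\le r\Pr[x^i]$. We use two immediate facts.

- **(F1)** If $i$ is heavy and some maximizer contains it, then $\Psi(x^i)=\Psi(x)+1$ and $\mathcal M(x^i)=\{S\in\mathcal M(x):i\in S\}$.
- **(F2)** If $i$ is light and some maximizer omits it, then $\mathcal M(x^i)=\{S\in\mathcal M(x):i\notin S\}$.

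**The rule.** Start with $\mathcal M_0(x)=\mathcal M(x)$. At step $i$, if all sets in $\mathcal M_{i-1}(x)$ agree on whether they contain $i$, keep them all. Otherwise keep those containing $i$ if $i$ is heavy, and those omitting $i$ if it is light. Call the result $\mathcal M_i(x)$.

Equivalently, $\mathcal M_i(x)$ consists of the maximizers whose *trace* $S\cap\{1,\dots,i\}$ is lexicographically best for these preferences. Each $\mathcal M_i(x)$ is stable under unions and intersections. Two members of $\mathcal M_n(x)$ have the same products, and their union and intersection have equal value. Supplies are positive, so the two sets coincide. Denote the unique survivor by $S(x)$.

For a node $z\in S(x)\setminus A(x)$, its *in-pivot* is the first $i$ such that all members of $\mathcal M_i(x)$ contain $z$. For $z\notin S(x)\cup B(x)$, its *out-pivot* is the first $i$ such that all of them omit $z$.

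**Lemma 3.** Fix a node $z$.

(i) If $i$ is the in-pivot of $z$ in $x$, then $i$ is heavy, $z\in A(x^i)$ and $B(x^i)=B(x)$.

(ii) The map that switches the in-pivot of $z$ is injective on $\{x:z\in S(x)\setminus A(x)\}$.

(iii) If $i$ is the out-pivot of $z$, then $i$ is light, $z\in B(x^i)$ and $A(x^i)=A(x)$. The map that switches the out-pivot is also injective.

*Proof.* (i) Let $S^-$ and $S^+$ be the smallest and largest members of $\mathcal M_{i-1}(x)$. Step $i$ discards some sets, so $i\in S^+\setminus S^-$. Since $z\notin S^-$, the set $S^-$ is discarded. Thus $i$ is heavy. By (F1), the largest maximizer of $x$ is also that of $x^i$, so $B$ is unchanged.

Suppose that some $R\in\mathcal M(x)$ contains $i$ and omits $z$. Then $(R\cap S^+)\cup S^-$ is a maximizer between $S^-$ and $S^+$, so it lies in $\mathcal M_{i-1}(x)$. It contains $i$ and omits $z$, contradicting the definition of the pivot. By (F1), $z\in A(x^i)$.

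(ii) Suppose that distinct scenarios $x$ and $x'$ have the same image $y$. Their pivots must differ. Call them $i$ and $j$ respectively, with $i<j$. Both $i$ and $j$ are light in $y$, and
$$x=y-\mathbf 1_i,\qquad x'=y-\mathbf 1_j.$$
Write $\delta=\delta_y$. By (F1), a closed set $S$ satisfies
$$S\in\mathcal M(x)\iff\delta(S)+\mathbf 1[i\in S]=1,\qquad S\in\mathcal M(x')\iff\delta(S)+\mathbf 1[j\in S]=1.\tag{5}$$
Every member of $\mathcal M(y)$ contains $i$, $j$ and $z$, and belongs to both $\mathcal M(x)$ and $\mathcal M(x')$.

The preferences on $\{1,\dots,i-1\}$ are the same in $x$ and $x'$. The nonempty families $\mathcal M_i(x)$ and $\mathcal M_j(x')$ both lie in $\mathcal M(y)$. Consequently the two runs select the same trace on $\{1,\dots,i-1\}$, namely the best one occurring in $\mathcal M(y)$.

By the definition of the pivots, there are $R\in\mathcal M_{i-1}(x)$ and $R'\in\mathcal M_{j-1}(x')$ that omit $z$. A closed set omitting $z$ has $\delta\ge1$, by integrality. So (5) gives
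$$\delta(R)=\delta(R')=1,\qquad i\notin R,\qquad j\notin R'.$$
Both $R\cap R'$ and $R\cup R'$ omit $z$, and (1) then forces $\delta(R\cap R')=1$.

The set $R\cap R'$ omits $j$ and has the common trace. By (5) it belongs to $\mathcal M_{i-1}(x')$. It also omits $i$, which is light in $x'$. Hence every set that survives step $i$ for $x'$ omits $i$. But the members of $\mathcal M_j(x')\subseteq\mathcal M(y)$ contain $i$. This is a contradiction.

(iii) Parts (i) and (ii) used only integrality and the stability of closed sets under unions and intersections. Apply them to the complements of the closed sets and the vector $-x$. This exchanges heavy with light and $A$ with $B$. ∎

**Lemma 4.** For every link $(u,v)$,
$$\Pr[u\in S(x),\ v\notin S(x)]\le(1+2r+2r^2)\Pr[u\in A(x),\ v\in B(x)].$$

*Proof.* Split the event on the left into four parts:

- $E_0$, where $u\in A$ and $v\in B$;
- $E_1$, where $u\notin A$ and $v\in B$;
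- $E_2$, where $u\in A$ and $v\notin B$;
- $E_3$, where $u\notin A$ and $v\notin B$.

Lemma 3 injects each of $E_1$ and $E_2$ into $E_0$ by one switch. Each therefore has probability at most $r\Pr[E_0]$.

For $x\in E_3$, let $i$ be the in-pivot of $u$ and $j$ the out-pivot of $v$. One is heavy and the other light, so $i\ne j$. We switch the later one.

Suppose $i<j$. By (F2), the maximizers of $x^j$ are those of $x$ that omit $j$, and $S(x)$ is among them. Hence for each $k<j$,
$$\mathcal M_k(x^j)=\{S\in\mathcal M_k(x):j\notin S\}.$$
This family has the same smallest member as $\mathcal M_k(x)$. Taking $k=0$ and $k=i$ shows that $u\in S(x^j)\setminus A(x^j)$. Lemma 3(iii) gives $v\in B(x^j)$ and shows that $x\mapsto x^j$ is injective. So this part of $E_3$ injects into $E_1$.

Symmetrically, the part with $j<i$ injects into $E_2$. Thus $\Pr[E_3]\le r(\Pr[E_1]+\Pr[E_2])\le2r^2\Pr[E_0]$. ∎

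To finish, apply Lemma 1(i) to $S(x)$, which has $\delta_x(S(x))=0$. Bound each crossing probability by Lemma 4 and Lemma 1(ii), and average over the conditioning. Since $1+2r+2r^2\le25/p^2$, we obtain
$$F(H)-F(G)\le\frac{25L}{p^2}\sum_{e\in H}\Delta_G(e).$$
This proves Theorem 4 under Assumption 1.

**Remark 2.** The proof also applies with $L$ replaced by any bound on the flow that each link of $H$ actually carries. Consider $n$ unit plants and $n$ products with mean-one demands at most $K$ that satisfy Assumption 1. Full flexibility has an optimal flow of at most $K/n$ per link. Some single link therefore closes a $p^2/(25Kn)$ fraction of the gap to full flexibility. With equal costs, greedy addition thus needs only $O(n\ln(1/\epsilon))$ links, the order attained by probabilistic expanders.

### 5.4. Demands with an atom at zero

Under Assumption 2, write $d(v)=D(v)\beta_v$ with independent indicators satisfying $\Pr[\beta_v=0]=p$. Condition on the environment and on $D$. We use the largest maximizer, which is the complement of $B$.

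Fix a plant $u$ with $s(u)\ge1$, and condition also on the demands outside $\Gamma(u)$. For the active set $K=\{w\in\Gamma(u):\beta_w=1\}$, define
$$\phi(K)=\max_{u\notin S}x(S)-\max_{u\notin S,\ S\supseteq\Gamma(u)}x(S),$$
where $S$ ranges over closed sets. Then $u\in A$ exactly when $\phi(K)<s(u)$, and $u\in B$ exactly when $\phi(K)>s(u)$.

Let $x_0$ be the scenario with $K=\emptyset$. Then
$$\phi(K)=\max_{u\notin S}\big[x_0(S)+D(K\setminus S)\big]-\max_{u\notin S}x_0(S).$$
So $\phi$ is integer-valued and nondecreasing, with $\phi(\emptyset)=0$. It is also supermodular. Indeed, if $S_1,S_2$ are optimal for $K_1,K_2$, use $S_1\cap S_2$ for $K_1\cup K_2$ and $S_1\cup S_2$ for $K_1\cap K_2$.

Let the products of $\Gamma(u)$ arrive at independent exponential times of rate $\nu=\ln(1/p)$. Let $K_t$ be the set that has arrived by time $t$, and take $K=K_1$. The number $J$ of jumps of $\phi(K_t)$ in $[0,1]$ has compensator
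$$\Lambda=\nu\int_0^1\big|\{w:\phi(K_t+w)>\phi(K_t)\}\big|\,dt.$$
The exponential martingale of this counting process gives $\mathbb E[2^{-J}\exp(\Lambda/2)]=1$.

Suppose $\phi(K_1)=s(u)$. Delete the arrival that caused the last jump, and call the result the *reduced history*. By supermodularity, the reduced history has $\phi<s(u)$. It has the same set $B$, because the deleted product lies in the largest maximizer. For every nonnegative function $f$ of the history on $[0,1]$,
$$\mathbb E[f(\text{reduced history});\ \phi(K_1)=s(u)]\le p^{-1}\,\mathbb E[\Lambda f;\ \phi(K_1)<s(u)].\tag{6}$$
To see this, sum over the deleted product $w$ and integrate over its arrival time $t$. That arrival has density at most $\nu$, whereas the absence of $w$ has probability $p$. The pair $(w,t)$ is counted in $\Lambda$ for the reduced history.

Put $k=4\ln(2^{L+2}/(p\epsilon))$. Call $u$ *bad* if $\phi(K_1)=s(u)$ and the reduced history has $\Lambda>k$. When $\phi(K_1)<s(u)$ we have $J\le L$. When $\Lambda>k$ we have $\Lambda\le2\exp(\Lambda/2-k/4)$. Hence (6) gives
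$$\Pr[u\text{ is bad}]\le2^{L+1}p^{-1}\exp(-k/4)=\epsilon/2.$$
Applying (6) to the indicator of $\{\Lambda\le k,\ v\in B\}$ gives
$$\Pr[u\notin B,\ v\in B,\ u\text{ is not bad}]\le(1+k/p)\Pr[u\in A,\ v\in B].$$

Removing the links of $H$ at bad plants loses at most $\epsilon N/2$ in expectation. Lemma 1, applied to the remaining links, proves (3) with $\alpha=L(1+k/p)$.

### 5.5. Continuous demands

With real data, a link that crosses the maximizer may find only a tiny surplus at its plant. The next lemma moves the cut past such plants. It holds in every scenario.

**Lemma 5.** If $s(u)\le L$ for all $u$, then for every $h>0$,
$$Z_H(x)-Z_G(x)\le(1+L/h)\sum_{e=(u,v)\in H}\partial_e(x-h\mathbf 1_v).$$

*Proof.* Let $a(v)$ be the minimum of $\delta_x$ over closed sets omitting $v$. Let $a(u,v)$ be its minimum over closed sets omitting both $u$ and $v$. For $e=(u,v)$, put
$$g_e=\min\{a(u,v),h\}-\min\{a(v),h\}\ge0.$$

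In scenario $x-h\mathbf 1_v$, some closed set has value at least $\Psi(x)-\min\{a(v),h\}$. A set that is closed in $G+e$ either contains $v$ or omits both endpoints. Its value is therefore at most $\Psi(x)-\min\{a(u,v),h\}$. Hence $\partial_e(x-h\mathbf 1_v)\ge g_e$.

Choose $\theta$ uniformly in $(0,h)$, and start from a maximizer $S$. While some link $e=(u,v)\in H$ crosses $S$ and has $a(u,v)\le\theta$, replace $S$ by $S\cap R$, where $R$ attains $a(u,v)$. Since $S\cup R$ omits $v$, identity (1) shows that $\delta_x(S)$ rises by at most $a(u,v)-a(v)=g_e$. Each link is used at most once. Throughout the process, every product $v\notin S$ has $a(v)\le\theta$.

At the end, $\delta_x(S)\le\sum_eg_e$, and each crossing link satisfies $a(v)\le\theta<a(u,v)$. These inequalities hold with probability $g_e/h$. Apply Lemma 1(i) and average over $\theta$. ∎

Under Assumption 3(a), take $h=\sigma$. Each demand density $f$ satisfies $f(z-h)\le3f(z)$. So $\mathbb E\,\partial_e(x-h\mathbf 1_v)\le3\Delta_G(e)$, and Lemma 5 gives (3) without an additive term.

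Under Assumption 3(b), let $\mu_v$ and $\sigma_v$ be the normal parameters. Put $t=\sqrt{2\ln(2/\epsilon)}$ and $h=\sigma/t$. Call $v$ *typical* if $0<d(v)\le\mu_v+t\sigma_v$. The expected demand of $v$ when it is not typical is at most
$$\exp(-t^2/2)\big(\mu_v/2+\sigma_v/\sqrt{2\pi}\big)\le\tfrac\epsilon2\,\mathbb Ed(v).$$
Thus removing the links of $H$ into such products loses at most $\epsilon N/2$.

Increasing a typical demand by $h$ reduces its density by a factor of at most $\exp(th/\sigma_v+h^2/(2\sigma_v^2))<5$. So $\mathbb E[\partial_e(x-h\mathbf 1_v);\ v\text{ typical}]\le5\Delta_G(e)$. Lemma 5, applied to the remaining links, gives (3). This completes the proof of Theorem 4. ∎

## 6. Conclusions and Future Directions

Demand uncertainty creates the need for flexibility, and it also makes a cheap design easier to find. When fluctuations are comparable to link volumes, the value of any collection of links can be detected by testing links one at a time. This yields a guarantee for arbitrary costs whose order is optimal under Assumption 1.

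The guarantees weaken as the noise shrinks. Some polynomial loss is unavoidable: a polylogarithmic dependence on $1/\sigma$ under Assumption 4 would contradict Theorem 1, by the argument of Section 5.1.

Three questions remain open. The first is the exact exponent in Theorem 1. The second is whether a single logarithm suffices for two-point and normal demands. The third is whether Theorem 4 extends to link-dependent unit profits under Assumption 1.

## Appendix. Proof of Theorem 3

Consider a set cover instance with $k$ elements and $M$ nonempty sets. We use two published results.

- For some constant $c>0$, approximation within $c\ln(kM)$ is NP-hard (Raz and Safra 1997).
- Suppose that sets have at most $K$ elements and each element lies in at most $f=\Theta(\ln K)$ sets. For some constant $c>0$, no polynomial-time algorithm approximates such instances within $c\ln K/(\ln\ln K)^2$, unless NP has quasi-polynomial-time algorithms (Saket and Sviridenko 2012).

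**Part 1.** Use one unit plant and one product for each set. All links cost one. The environment is a uniformly random element. Products whose sets contain that element have demand uniform on $\{1,2\}$, and all others have demand zero. Assumption 1 holds with $L=p=1$.

Here $F(G)$ is the fraction of elements covered, and $N\le2M$. With $T=1$ and $\epsilon=1/(4kM)$, a $(\rho,\epsilon)$-solution is a $\rho$-approximate cover. ∎

**Part 2.** Put $\ell=f+2+\lceil2\log_2K\rceil$ and $q=2^{-\ell}$. All plants have unit supply, and all demands are independent and uniform on $\{0,1\}$. Build the following system, in which all unlisted links are forbidden.

- Each set $C$ gives a product $v_C$ and two plants $u_C,u'_C$. The link $(u_C,v_C)$ is free, and $(u'_C,v_C)$ costs one.
- Each element gives $\ell$ products and $\ell-1$ plants, completely linked for free. These products also have free links from $u_C$ for every set $C$ containing the element.
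- Add pool products, with free links from every plant, until $n=2m$.

Then $N=m\le k(2f+\ell)$. Before building the system, replace the set cover instance by enough disjoint copies to ensure $\sqrt m\le kKq^2$. The number of copies is polynomial in $2^f$ and $K$, and copying preserves approximation ratios. Set $\epsilon=2kKq^2/m$, so that $\ln(1/\epsilon)=\Theta(f+\ln K)$.

Say that an element *overflows* if all $\ell$ of its demands equal one. This has probability $q$.

Given a cover, buy its links and assign each element to a covering set $C$. Plant $u'_C$ serves $v_C$, leaving $u_C$ available for an overflow. Demand outside the pool is lost only when two elements assigned to the same set overflow. This costs at most $kKq^2$ in expectation. The pool can use all remaining supply, so the further loss is at most $\mathbb E(d(V)-m)^+\le\sqrt m$. The design therefore meets the target $(1-\epsilon)N$.

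Conversely, take a design with expected loss at most $2\epsilon N$, and suppose that its bought sets leave $k'$ elements uncovered. Call an uncovered element *blocked* if it overflows and $d(v_C)=1$ for every set $C$ containing it. This has probability at least $q2^{-f}$.

Consider the products of all blocked elements, together with these products $v_C$. Their demand exceeds the supply of their neighbors by at least the number of blocked elements. Hence $k'q2^{-f}\le4kKq^2$, which gives $k'\le k/K$. Every cover has at least $k/K$ sets. Adding one set for each uncovered element thus turns a $(\rho,\epsilon)$-solution into a $(\rho+1)$-approximate cover. The result of Saket and Sviridenko completes the proof for demands on $\{0,1\}$.

For demands on $\{0,2\}$, double every demand and replace each plant by two unit copies. Regard a set as bought if either of its two costly links is bought. The volume and both loss bounds double, and the same argument yields a $(2\rho+1)$-approximate cover. ∎
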